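\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\dia}{$\diamond$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fewnomial Hypersurface Bounds via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $g$ is a real linear combination of $n+k$ exponentials $e^{a\cdot y}$
whose exponents affinely span $\Rn$. We show that the real zero set of $g$ has
at most $n+k-1+2^{(k-2)(k-3)/2}(n+2)^{k-2}$ connected components. This implies
the bounds stated by Forsg\aa{}rd, Nisse, and Rojas, with their constants and
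without their genericity hypothesis. The proof uses only convexity, elementary
topology, and the theorems of Sard and B\'ezout.
\end{abstract}

\maketitle

\section{Introduction}
In applications such as the study of chemical reaction networks (see
\cite{ft}), one needs to know how many pieces a real hypersurface can have.
Khovanskii \cite{kho} discovered that, in the positive orthant, this number is
bounded in terms of the dimension and the number of monomials alone. We give a
short, self-contained proof of a bound that grows polynomially with the
dimension when the difference of these two quantities is fixed.

\begin{dfn}
An {\em $n$-variate exponential $(n+k)$-sum} is a function
$g(y)=\sum_{i=1}^{n+k}c_ie^{a_i\cdot y}$ on $\Rn$, with nonzero real
coefficients $c_i$ and {\em exponents} $a_i\in\Rn$. We write $b_0(X)$ for the
number of connected components of a set $X$, and put $N(g):=b_0(\{g=0\})$. \dia
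\end{dfn}

\noindent
Positive zero sets of real polynomials are covered by the substitution
$x_i=e^{y_i}$.

\begin{thm}\label{thm:main}
Let $g$ be any $n$-variate exponential $(n+k)$-sum whose exponents affinely
span $\Rn$. Then
\[ N(g)\ \le\ n+k-1+\left\lfloor 2^{(k-2)(k-3)/2}(n+2)^{k-2}\right\rfloor . \]
In particular, $N(g)\le 2n+4$ when $k=3$.
\end{thm}

\noindent
The proof is completed in Section \ref{sub:proof}. Forsg\aa{}rd, Nisse, and
Rojas \cite[Thm.\ 1.2]{fnr} stated this bound for generic coefficients, with
$(n+k)(n+k-1)/2$ in place of $n+k-1$, along with the bound
$(n+3)(n+2)/2+\lfloor(n+5)/2\rfloor$ for $k=3$. Both statements follow from
Theorem \ref{thm:main}, since $n+k\ge2$ and $2n+4\le(n+3)(n+2)/2$.

The bounds preceding \cite{fnr} were exponential in $n$
\cite{kho,lrw,brs,bs09}. The closest later work is that of Bihan, Humbert, and
Tavenas \cite{bht}. They noticed that the count of non-simplicial faces in
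\cite[Prop.\ 3.4]{fnr} is incorrect, and repaired the method to get
$N(g)\le 8\cdot2^{\binom{k-2}{2}}(n+1)^{k-2}$ for smooth zero sets. They also
give a finer estimate, whose leading constant still exceeds $1$. For $k=3$ more
is known than we prove: $N(g)\le\lfloor(n+5)/2\rfloor$ in the smooth case
\cite{bht}, and $N(g)\le3$ for generic exponents and coefficients \cite{drr}.

Both \cite{fnr} and \cite{bht} deform $g$ to a combinatorial limit and track
the changes of topology along the way. This calls for the discriminants of the
faces of the Newton polytope, a count of those faces, stratified Morse theory,
an analysis of the limit, and the Gale dual root count of \cite{bs07}. We need
none of these. Each positive term of $g$ outweighs the sum of the negative
terms on a convex set, hence in at most one component of $\{g\ge0\}$. Raising
the positive terms to the power $1-\eps$ creates a local maximum for each of
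the other components, bounded or not. A single induction then counts the local
maxima.

\section{Background}
A root of a smooth map $F:\R^r\to\R^r$ is {\em non-degenerate} if the Jacobian
determinant $\det F'$ is nonzero there, and a critical point of a function is
non-degenerate if it is a non-degenerate root of the gradient. We quote two
classical theorems. By {\em Sard's Theorem} \cite{mil}, the critical values of
a smooth map between manifolds have measure zero. By {\em B\'ezout's Theorem}
\cite[Sec.\ 11.5]{bcr}, $r$ polynomials in $r$ variables, of degrees at most
$d_1,\ldots,d_r$, have at most $d_1\cdots d_r$ non-degenerate common roots.

The next lemma is also standard. We include its proof because our zero sets may
be singular.

\begin{lemma}\label{lem:top}
{\rm(a)} If $X\subseteq\Rn$ is closed and $b_0(X)\ge q\ge1$, then $X$ is
covered by $q$ disjoint open sets, each of which meets $X$.

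\noindent
{\rm(b)} If $g:\Rn\to\R$ is continuous, then
$b_0(\{g=0\})\le b_0(\{g\ge0\})+b_0(\{g\le0\})-1$.
\end{lemma}

\begin{proof}
(a) By repeatedly splitting a disconnected piece, partition $X$ into $q$
nonempty closed sets. These have disjoint open neighborhoods.

(b) Let $H(X)$ be the group of continuous functions $X\to\Z$. For closed $X$,
its rank is $b_0(X)$ if this is finite, and is infinite otherwise by (a). The
map
\[ H(\{g\ge0\})\oplus H(\{g\le0\})\longrightarrow H(\{g=0\}),\qquad
   (\alpha,\beta)\mapsto\alpha+\beta, \]
kills $(1,-1)$, so it suffices to show that it is onto. Extend a given
$\phi\in H(\{g=0\})$ to a continuous $\psi:\Rn\to\R$. The function equal to
$e^{2\pi i\psi}$ on $\{g\ge0\}$ and to $1$ on $\{g\le0\}$ is continuous. Since
$\Rn$ is simply connected, it equals $e^{2\pi i\chi}$ for a continuous
$\chi:\Rn\to\R$. Then $(\psi-\chi,\chi)$ maps to $\phi$.
\end{proof}

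\section{Convexity, Root Counts, and the Proof of Theorem \ref{thm:main}}
Put $t:=n+k$. Our main step trades components for local maxima.

\begin{lemma}\label{lem:max}
Let $g$ be as in Theorem \ref{thm:main}, with exactly $p$ positive
coefficients. Suppose that $b_0(\{g\ge0\})\ge p+q$ for an integer $q\ge1$. Then
\begin{itemize}
\item[(a)] $g$ has at least one positive and at least $n+1$ negative
coefficients, and
\item[(b)] some $n$-variate exponential sum with at most $t-1$ terms has at
least $q$ non-degenerate local maxima.
\end{itemize}
\end{lemma}

\begin{proof}
Write $g=u_1+\cdots+u_p-Q$, where the $u_i$ are the positive terms. Cover
$\{g\ge0\}$ by $p+q$ open sets as in Lemma \ref{lem:top}(a). Since these sets
are disjoint, $g$ is negative on their boundaries. Each function $Q/u_i$ is
convex, so $\{u_i>Q\}$ is a convex subset of $\{g\ge0\}$ and meets at most one
of our open sets. Hence $q$ of them, say $U_1,\ldots,U_q$, satisfy
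\begin{equation}\label{eq:small}
u_i\le Q\ \text{ on }\overline{U_s}\qquad(1\le i\le p,\ \ 1\le s\le q).
\end{equation}
Pick $z_s\in U_s$ with $g(z_s)\ge0$. All of this is unaffected if we multiply
$g$ by a positive constant, or translate its exponents by multiplying it by
some $e^{b\cdot y}$.

Clearly $p\ge1$. To finish (a) we show that the exponents of $Q$ affinely span
$\Rn$. If not, then after a translation they are all orthogonal to some
$v\ne0$, while the exponent of some $u_i$ is not. On the line $z_1+\R v$, the
function $Q$ is then constant and $u_1+\cdots+u_p$ is strictly convex, so the
latter increases to infinity along one of the two rays from $z_1$. This ray
lies in $\{g\ge0\}$, hence in $U_1$, contradicting \eqref{eq:small}.

For (b), translate so that $0$ is interior to the convex hull of the exponents
of $Q$. Then $Q(y)\to\infty$ as $|y|\to\infty$. Scale $g$ so that $u_i(z_s)<1$
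for all $i$ and $s$, and for $0<\eps<1$ consider the exponential $t$-sum
\[ g_\eps:=u_1^{1-\eps}+\cdots+u_p^{1-\eps}-Q. \]
Our scaling gives $g_\eps(z_s)>g(z_s)\ge0$. The inequality
$u^{1-\eps}\le(1-\eps)u+\eps$ gives
\[ g_\eps\le(1-\eps)g+\eps(p-Q), \]
so $g_\eps<0$ on $\partial U_s\cap\{Q\ge p\}$. Fix $\eps$ so small that
$g_\eps<0$ on the compact sets $\partial U_s\cap\{Q\le p\}$ as well. Finally,
\eqref{eq:small} gives $g_\eps\le pQ^{1-\eps}-Q$ on $\overline{U_s}$, and this
is negative for large $|y|$. Intersecting the $U_s$ with a large open ball, we
thus get disjoint bounded open sets $V_s\ni z_s$ with
\begin{equation}\label{eq:trap}
g_\eps(z_s)>0\qquad\text{and}\qquad g_\eps<0\ \text{ on }\partial V_s .
\end{equation}

After translating the exponents of $g_\eps$ and changing variables linearly, we
may assume that $1,e^{y_1},\ldots,e^{y_n}$ occur in $g_\eps$. In the
coordinates $x_i=e^{y_i}$, Sard's Theorem provides a regular value $w$ of
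$\nabla_xg_\eps$ so small that $g_\eps-w\cdot x$ still satisfies
\eqref{eq:trap}. This sum involves no new exponentials, has only non-degenerate
critical points, and has a local maximum in each $V_s$. Deleting its constant
term proves (b).
\end{proof}

\begin{ex}
For $g=e^{y_1}+e^{-y_1}-\frac34e^{2y_1}-\frac34e^{-2y_1}-e^{y_2}$, condition
\eqref{eq:small} holds on all of $\R^2$, yet $\{g\ge0\}$ contains the ray
$\{0\}\times(-\infty,-\log2]$. The exponents $(\pm1,0)$ lie on an edge of the
triangle with vertices $(\pm2,0)$ and $(0,1)$. Passing to $g_\eps$ pushes them
into the interior of the triangle, which cuts the ray off. \dia
\end{ex}

At all non-degenerate local maxima the Hessian determinant has the same sign.
We will therefore count roots according to the sign of the Jacobian.

\begin{dfn}
An {\em $(r,j)$-system with degrees $d_1,\ldots,d_r\ge1$} is a map
$F=(F_1,\ldots,F_r):\R^r\to\R^r$, where each $F_i$ is a real polynomial of
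degree at most $d_i$ in the same $r+j$ exponentials
$e^{b_1\cdot y},\ldots,e^{b_{r+j}\cdot y}$. We attach to it the numbers
\[ D:=d_1+\cdots+d_r,\qquad W:=2^{\binom j2}D^jd_1\cdots d_r,\qquad
   \rho:=\frac{r+2}{D}. \]
We also set $\gamma_0:=0$, $\gamma_1:=\frac12$, and $\gamma_j:=1$ for $j\ge2$.
\dia
\end{dfn}

\begin{lemma}\label{lem:roots}
Let $F$ be an $(r,j)$-system with $r\ge2$ and $j\ge0$.
\begin{itemize}
\item[(a)] $F$ has at most $(1+\gamma_j\rho)W$ non-degenerate roots.
\item[(b)] If $d_1=\cdots=d_r=1$, then $F$ has at most
$\rho W=2^{\binom j2}r^{j-1}(r+2)$ non-degenerate roots at which $\det F'$ has
a prescribed sign.
\end{itemize}
\end{lemma}

\begin{proof}
We induct on $j$, for all $r\ge2$ at once. If the $b_i$ do not span $\R^r$,
then $\det F'$ vanishes identically. So, after reordering and a linear change
of variables, we may assume that $b_i\cdot y=y_i$ for $i\le r$. The case $j=0$
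is now B\'ezout's Theorem (in (b) we have $\rho>1$). Let $j\ge1$.

\smallskip
\noindent{\bf One Arc per Root:}
Replace $e^{b_{r+j}\cdot y}$ by $e^{y_{r+1}}$, where $y_{r+1}$ is a new
variable, to turn $F$ into a map $G:\R^{r+1}\to\R^r$. Put
\[ \ell:=y_{r+1}-b_{r+j}\cdot(y_1,\ldots,y_r)\qquad\text{and}\qquad
   J:=\det\,(G,\ell)'. \]
On the hyperplane $\ell=0$ we have $G=F$ and $J=\det F'$. Differentiation does
not raise the degree of a polynomial in exponentials, so $J$ has degree at most
$D$ in the $r+j$ exponentials of $G$. The set $C:=\{G=0,\ J\ne0\}$ is a smooth
curve on which $\ell$ has no critical point. Each component of $C$ is therefore
an open arc, on which $\ell$ is strictly monotone and $J$ has constant sign. In
particular, distinct non-degenerate roots of $F$ lie on distinct arcs.

\smallskip
\noindent{\bf Two Exits per Arc:}
Select finitely many roots of $F$, say $\nu_+$ with $J>0$ and $\nu_-$ with
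$J<0$. Consider the $r+3$ functions
\begin{equation}\label{eq:walls}
1/|J|,\qquad y_1,\quad y_2-y_1,\quad\ldots,\quad y_{r+1}-y_r,\quad -y_{r+1}
\end{equation}
on $C$. By Sard's Theorem they have a common regular value $R>0$ that exceeds
all their values at the selected roots. The subset of $C$ where all of them are
at most $R$ is compact, being the intersection of $\{G=0,\ |J|\ge1/R\}$ with a
simplex. Each selected root divides its arc into two half-arcs, which are
closed in $C$ and not compact, and so must leave this subset. We thus find
$2\nu_\pm$ distinct points of $C\cap\{\pm J>0\}$ at each of which one of the
functions \eqref{eq:walls} equals $R$.

The points with $\pm J=1/R$ are non-degenerate roots of $(G,J\mp1/R)$, which is
an $(r+1,j-1)$-system with degrees $d_1,\ldots,d_r,D$. By induction, for each
sign there are at most $AW$ of them, where
\[ A:=1+\gamma_{j-1}\rho'\qquad\text{and}\qquad\rho':=\frac{r+3}{2D}. \]
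The other points lie on $r+2$ hyperplanes transverse to $C$. On each of these
hyperplanes, one of $e^{y_1},\ldots,e^{y_{r+1}}$ is constant or is a constant
multiple of another. So $G$ restricts to an $(r,j-1)$-system with degrees
$d_1,\ldots,d_r$, and the points of $C$ on the hyperplane are non-degenerate
roots of it. By induction, the hyperplanes together contain at most
\[ (r+2)(1+\gamma_{j-1}\rho)\frac{W}{2^{j-1}D}=EW,\qquad\text{where }\
   E:=2^{1-j}\rho\,(1+\gamma_{j-1}\rho), \]
points of $C$, counting both signs of $J$. Therefore
\[ \nu_++\nu_-\le(A+E/2)\,W\qquad\text{and}\qquad 2\nu_\pm\le(A+E)\,W. \]

\smallskip
\noindent{\bf The Constants:}
Since $D\ge r\ge2$, we have $\rho\le2$ and $\rho'\le\frac58\rho$. So for $j=1$,
$j=2$, and $j\ge3$ respectively, $A+E/2$ is at most
\[ 1+\tfrac12\rho,\qquad 1+\tfrac5{16}\rho+\tfrac12\rho,\qquad
   1+\tfrac58\rho+\tfrac38\rho . \]
This proves (a). In (b) we have $D=r$, and in the same three cases $A+E$ is at
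most
\[ 2+\frac2r,\qquad 2+\frac{11}{4r}+\frac1{r^2},\qquad 2+\frac3r+\frac1{r^2}. \]
None of these exceeds $2+4/r=2\rho$.
\end{proof}

\subsection{The Proof of Theorem \ref{thm:main}}\label{sub:proof}
For $n=1$, Rolle's Theorem shows that a nonzero sum of $t$ exponentials has at
most $t-1$ roots: divide by one term, differentiate, and induct. So let
$n\ge2$, and put $m:=k-2$.

Let $p$ be the number of positive coefficients of $g$, and set
\[ q_+:=\max\{0,\ b_0(\{g\ge0\})-p\},\qquad
   q_-:=\max\{0,\ b_0(\{g\le0\})-(t-p)\}. \]
Lemma \ref{lem:top}(b) gives $N(g)\le t-1+q_++q_-$. If $k=1$, then $q_+=q_-=0$
by Lemma \ref{lem:max}(a) applied to $\pm g$. It remains to prove, for $m\ge0$,
that
\begin{equation}\label{eq:goal}
q_++q_-\le2^{\binom m2}(n+2)^m .
\end{equation}

Let $h$ be an $n$-variate exponential sum with at most $t-1=n+m+1$ terms, and
let $b$ be one of its exponents. Then $e^{-b\cdot y}\nabla h$ is an
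$(n,m)$-system with degrees $1,\ldots,1$. Each non-degenerate local maximum of
$h$ is a root of this system at which the Jacobian has sign $(-1)^n$. So Lemma
\ref{lem:max}(b), applied to $\pm g$, and Lemma \ref{lem:roots} yield
\begin{equation}\label{eq:each}
q_\pm\le1\ \text{ if }m=0,\qquad\quad
q_\pm\le2^{\binom m2}n^{m-1}(n+2)\ \text{ if }m\ge1 .
\end{equation}

\smallskip
\noindent{\bf The Case Where $q_+$ or $q_-$ is Zero:}
Here \eqref{eq:goal} is immediate from \eqref{eq:each}.

\smallskip
\noindent{\bf The Case Where Both are Positive:}
By Lemma \ref{lem:max}(a), $g$ has at least $n+1$ coefficients of each sign.
Thus $t\ge2n+2$, that is, $m\ge n$. Bernoulli's inequality now gives
$(1+2/n)^{m-1}\ge1+2(n-1)/n\ge2$. Hence $2n^{m-1}(n+2)\le(n+2)^m$, and
\eqref{eq:goal} again follows from \eqref{eq:each}. \qed

\begin{rem}
If the constant is unimportant, Lemma \ref{lem:roots} and the two cases above
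can be skipped. For $n,k\ge2$, Lemmas \ref{lem:top} and \ref{lem:max} and the
root count of \cite{bs07} already give
$N(g)\le n+k-1+\frac{e^2+3}{2}\,2^{\binom{k-2}{2}}n^{k-2}$. The recent root
count of Wang and Wang \cite[Cor.\ 1.3]{ww} lowers $\frac{e^2+3}{2}$ to $3$.
Keeping track of signs is what gives the constant $1$ of \cite{fnr}. \dia
\end{rem}

\section{Acknowledgements}
Several ideas above are borrowed. Lemma \ref{lem:roots} adapts Khovanskii's
method \cite{kho} of replacing an exponential by a new variable and applying
Rolle's Theorem on the resulting curve. That $j$ such steps suffice, and lead
to a bound of order $2^{\binom j2}r^j$, is due to Bihan and Sottile
\cite{bs07}, who worked with the Gale dual system. The convexity of
$\{u_i>Q\}$ is familiar from geometric programming. Feliu and Telek
\cite[Sec.\ 3]{ft} used it, along with restriction to rays, to give criteria
for sets such as $\{g>0\}$ to be connected. Counting compact components through
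critical points is classical; see \cite{lrw,brs} for the fewnomial setting.
Lemma \ref{lem:top}(b) is the Mayer--Vietoris inequality in degree zero, proved
by Eilenberg's method of maps to the circle.

\end{document}
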